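# A short proof of the Gowers–Janzer theorem on almost closed sets of tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gowers and Janzer proved that a set of tensors over $\mathbb F_2$ that is almost closed under adding a dense family of rank-one tensors almost contains a "simple" affine subspace. We give a short, self-contained proof. Earlier proofs construct an auxiliary "forcing" multiset inside an iterated sumset of the family. We show, by one induction on the order $d$, that the family itself is forcing. As a by-product, the admissible closure error improves from doubly exponentially small in $d$ to $2^{-d}\theta$, where $\theta$ is the error in the conclusion.

## 1. Introduction

Let
$$V=\mathbb F_2^{n_1}\times\dots\times\mathbb F_2^{n_d},\qquad G=\mathbb F_2^{n_1}\otimes\dots\otimes\mathbb F_2^{n_d},$$
and let $\mathcal B$ be the multiset $\{x_1\otimes\dots\otimes x_d:x\in V\}$. For $\mathcal B'\subset\mathcal B$, a non-empty set $A\subset G$ is *$(\mathcal B',\eta)$-closed* if $a+b\in A$ with probability at least $\eta$ when $a\in A$ and $b\in\mathcal B'$ are independent and uniform.

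For $I\subset[d]$, write $I^c=[d]\setminus I$ and $\mathbb F_2^I=\bigotimes_{i\in I}\mathbb F_2^{n_i}$. A subset of $G$ is *$k$-simple* if it is a translate of
$$\bigcap_{\emptyset\ne I\subset[d]}H_I\otimes\mathbb F_2^{I^c},$$
where each $H_I\subset\mathbb F_2^I$ is a subspace of codimension at most $k$.

**Theorem 1.** *For every $d\ge1$ and $\delta>0$ there is a positive integer $k=k(d,\delta)$ with the following property. Let $\theta>0$, let $\mathcal B'\subset\mathcal B$ satisfy $|\mathcal B'|\ge\delta|\mathcal B|$, and let $A\subset G$ be $(\mathcal B',1-\epsilon)$-closed, where $\epsilon=2^{-d}\theta$. Then there is a $k$-simple set $D$ with $|A\cap D|\ge(1-\theta)|D|$.*

### Previous work

With an unspecified $\epsilon=\epsilon(d,\theta)>0$, this is the main theorem of Gowers and Janzer [4, Theorem 1.10]. Most of their proof constructs a multiset $Q$ in a bounded sumset of $\mathcal B'$ that is *forcing*: all linear functionals that vanish on most of $Q$ vanish on one fixed simple subspace. The construction uses Bogolyubov's lemma, nested systems of subspaces, two interlocking induction hypotheses, and a further induction over the subsets of $[d-1]$.

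Janzer [6, Lemma 2.2] made this construction quantitative. Inserted into the deduction in [4], his lemma gives $\epsilon=2^{-O(3^d)}\theta$, with $k$ polynomial in $\log(2/\delta)$ for fixed $d$. These are the only proofs I know.

A closely related fact is that a biased multilinear form has bounded partition rank. This line of work began with Green and Tao [5] and Kaufman and Lovett [7]. Polynomial bounds are due to Janzer [6] and Milićević [8], and a recent preprint of Chen and Ye [2], using [9], gives a linear bound. Those rank bounds concern one form at a time, whereas Theorem 1 needs a structure common to a whole family of forms. We use none of them.

### What is new

We prove that **$\mathcal B'$ itself is forcing** (Proposition 2), so there is nothing to construct. The proof consists of three short lemmas and one counting argument. It needs no sumsets, no Bogolyubov lemma and no hierarchy of parameters. The only outside facts used in this paper are Fourier inversion, Parseval's identity and Jensen's inequality.

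The argument also gives the value $\epsilon=2^{-d}\theta$ and the sharp threshold for forcing (Section 4). Because it passes to subsequences, it gives no explicit bound on $k$. For such a bound, see [6].

Here is the idea. Suppose that functions which are rarely $1$ on a dense set keep escaping every bounded structure. Write them as polynomials in forms that behave like independent random bits. Each escaping function has a monomial made entirely of new bits, so it equals $1$ with probability at least $2^{-d}$, whatever values its predecessors take. A long sequence of such functions cannot all be rarely $1$ on the same dense set. The independence of the bits follows from the same proposition in lower order.

Several ingredients are adapted from earlier work.

- The Fourier argument in Section 2 is a shortened form of the one in [4].
- The slicing argument in Lemma 3 comes from [4, Lemma 2.16(ii)] and [6, Lemma 2.4].
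- Lemmas 4 and 5 are a multilinear version of polynomial regularization [5, 7], carried out in the limit as in [3, 11].
- Counting the zeros of a polynomial in a regular family is an idea used by Bhowmick and Lovett [1] for list decoding.

## 2. The key proposition and the proof of Theorem 1

A *form of type $I\subset[d]$* is a function $V\to\mathbb F_2$ that depends only on the vectors $x_i$ with $i\in I$ and is linear in each of them. Forms of type $\emptyset$ are constants.

A function $f:V\to\mathbb F_2$ is *multiaffine* if $f=\sum_{I\subset[d]}f_I$, where $f_I$ is a form of type $I$. The *parts* $f_I$ are determined by $f$, since setting $x_i=0$ for all $i\notin I$ leaves $\sum_{J\subset I}f_J$. We call $f_{[d]}$ the *top part* of $f$.

For forms $p_1,\dots,p_s$ of non-empty types $I_1,\dots,I_s$, put
$$\langle p_1,\dots,p_s\rangle=\Big\{\sum_{i=1}^s p_iq_i:\ q_i\text{ is a form of type }I_i^c\Big\}.$$
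This is a vector space of forms of type $[d]$. It is $\{0\}$ when $s=0$.

Finally, call a function *light on $X\subset V$* if it equals $1$ at no more than $2^{-d-1}|X|$ points of $X$.

**Proposition 2.** *For every $d\ge0$ and $\delta>0$ there is a positive integer $k(d,\delta)$ with the following property. If $X\subset V$ and $|X|\ge\delta|V|$, then there are forms $p_1,\dots,p_s$ of non-empty types, with $s\le k(d,\delta)$, such that $\langle p_1,\dots,p_s\rangle$ contains the top part of every multiaffine function that is light on $X$.*

**Proof of Theorem 1 from Proposition 2.** Choose $X\subset V$ so that $\mathcal B'=\{x_1\otimes\dots\otimes x_d:x\in X\}$ as multisets. Let $T=\langle p_1,\dots,p_s\rangle$ be given by the proposition.

Forms of type $I$ are the same as linear functionals on $\mathbb F_2^I$. In particular, $T$ is a subspace of the dual space $G^*$. Let $H_I\subset\mathbb F_2^I$ be the common kernel of those $p_i$ that have type $I$, and let
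$$R=\bigcap_{I\neq\emptyset}H_I\otimes\mathbb F_2^{I^c}.$$
Then $R$ is $k(d,\delta)$-simple, and every element of $T$ vanishes on $R$.

For $r\in G^*$, put
$$\nu(r)=\frac{|G|}{|A|}\Big(\mathbb E_{g\in G}\,1_A(g)(-1)^{r(g)}\Big)^2.$$
By Parseval's identity, $\nu$ is a probability measure and $\mathbb P_{a\in A}(a+g\in A)=\sum_r\nu(r)(-1)^{r(g)}$ for every $g\in G$. Equivalently,
$$\mathbb P_{a\in A}(a+g\notin A)=2\,\nu\{r:r(g)=1\}.\tag{1}$$

First average (1) over $g\in\mathcal B'$. No $r\notin T$ is light on $X$, so
$$2^{-d}\theta\ \ge\ 2\cdot2^{-d-1}\,\nu(G^*\setminus T).$$
Thus $\nu(G^*\setminus T)\le\theta$.

Now average (1) over $g\in R$. A functional $r$ equals $1$ on at most half of $R$, and on none of $R$ if $r\in T$. Hence
$$\mathbb P_{a\in A,\,g\in R}(a+g\notin A)\le\nu(G^*\setminus T)\le\theta.$$
So for some $a\in A$, the set $D=a+R$ satisfies $|A\cap D|\ge(1-\theta)|D|$. ∎

## 3. Proof of Proposition 2

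We use induction on $d$. If $d=0$, then $X=V$ is a single point and the only light function is $0$, so $s=0$ works. For the rest of this section, fix $d\ge1$ and assume the proposition for all smaller orders.

### 3.1. Bias bounds rank

The *rank* of a form of non-empty type $I$ is the least $\ell$ for which it can be written as $g_1h_1+\dots+g_\ell h_\ell$, where for each $j$ the forms $g_j,h_j$ have non-empty types that partition $I$. This is Naslund's partition rank [10]. The zero form has rank $0$. If $|I|=1$, every non-zero form has rank $\infty$.

**Lemma 3.** *Let $f$ be multiaffine, and let $I\ne\emptyset$ be such that $f_J=0$ for all $J\supsetneq I$. If $|\mathbb E_{x\in V}(-1)^{f(x)}|\ge\beta>0$, then $f_I$ has rank at most $k(|I|-1,\beta)$.*

**Proof.** By averaging, we can fix the variables outside $I$ so that the average over the remaining variables still has absolute value at least $\beta$. The resulting function is multiaffine. By the assumption on $I$, its top part is $f_I$.

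Call one of the remaining vector variables $y$, and let $w$ be the tuple of the other $|I|-1$. In terms of the coordinates $y_t$ of $y$, the function is
$$a_0(w)+\sum_{t\ge1}y_ta_t(w),$$
with each $a_t$ multiaffine. Its top part is $f_I=\sum_{t\ge1}y_tb_t(w)$, where $b_t$ is the top part of $a_t$.

Let $Z=\{w:a_t(w)=0\text{ for all }t\ge1\}$. For $w\notin Z$, the average of $(-1)^f$ over $y$ is zero. So $Z$ has density at least $\beta$.

Each $a_t$ with $t\ge1$ vanishes on $Z$, and is therefore light on $Z$. The proposition in order $|I|-1$ gives at most $k(|I|-1,\beta)$ forms $p_i(w)$ of non-empty types such that $b_t=\sum_ip_iq_{it}$ for every $t\ge1$. Here $q_{it}(w)$ has the type complementary to that of $p_i$ among the variables $w$. Then
$$f_I=\sum_ip_i(w)\Big(\sum_{t\ge1}y_tq_{it}(w)\Big)$$
is the required decomposition. ∎

### 3.2. Regular lists

Suppose that the proposition fails in order $d$ for some $\delta>0$. Then for every positive integer $N$ there are a space $V=V^{(N)}$ and a set $X=X^{(N)}\subset V$ of density at least $\delta$ for which no list of at most $N$ forms satisfies the conclusion.

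From now on, **all forms and functions on $V$ depend on $N$, but types and lengths of lists do not**. Limits are taken as $N\to\infty$. We will pass to a subsequence finitely many times, keeping the original labels $N$.

Let $S=(p_1,\dots,p_s)$ be a list of forms of non-empty types.

- $S$ is *regular* if, for every non-empty $M\subset[s]$ such that the $p_i$ with $i\in M$ all have the same type, the rank of $\sum_{i\in M}p_i$ tends to infinity. The value $\infty$ is allowed.
- $S$ *generates* a form of type $I$ if that form is a sum of products $\prod_{i\in M}p_i$, where in each product the types of the factors partition $I$, and the collection of sets $M$ does not depend on $N$. The empty sum is $0$ and the empty product is $1$.

The empty list is regular. Both properties survive passing to a subsequence, and the second also survives appending forms to $S$.

**Lemma 4.** *If $(p_1,\dots,p_s)$ is regular and $x\in V$ is uniform, then the distribution of $p(x)=(p_1(x),\dots,p_s(x))$ tends to the uniform distribution on $\mathbb F_2^s$.*

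**Proof.** By Fourier inversion on $\mathbb F_2^s$, it suffices to show that $\mathbb E_x(-1)^{f(x)}\to0$ whenever $f=\sum_{i\in M}p_i$ with $M\neq\emptyset$. Let $I$ be maximal under inclusion among the types of these $p_i$. Then $f_J=0$ for all $J\supsetneq I$, and the rank of $f_I$ tends to infinity by regularity. Lemma 3 gives the claim. ∎

**Lemma 5.** *Given a regular list $S$ and finitely many forms, we can pass to a subsequence and extend $S$ to a regular list that generates them all.*

**Proof.** We can treat the forms one at a time. So consider one form $f$, of type $I$, and use induction on $|I|$. If $I=\emptyset$, pass to a subsequence on which $f$ is always $0$ or always $1$.

Let $I\ne\emptyset$. If appending $f$ to $S$ gives a regular list, we are done. Otherwise there is a fixed, possibly empty, sum $u$ of members of $S$ of type $I$ such that $f+u$ has bounded rank along a subsequence. On a further subsequence,
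$$f=u+g_1h_1+\dots+g_\ell h_\ell,$$
where $\ell$ and all the types are independent of $N$, and the types of $g_j,h_j$ partition $I$ into two proper subsets. By induction, we can pass to a subsequence and extend $S$ to a regular list that generates every $g_j$ and $h_j$. Multiplying out shows that this list generates $f$. ∎

### 3.3. The contradiction

Put $c=2^{-d-1}$. Since $1-c\le e^{-c}<2^{-c}$, we can fix $m$ with
$$(1-c)^m<\delta\,2^{-cm}.\tag{2}$$

Starting with the empty list $S_0$, we construct regular lists $S_1,\dots,S_m$, each extending the previous one, and multiaffine functions $\phi_1,\dots,\phi_m$. Suppose that $S_{j-1}$ is given. By the choice of $X$, for all $N\ge|S_{j-1}|$ there is a multiaffine function $\phi_j$ that is light on $X$ and whose top part is not in $\langle S_{j-1}\rangle$. By Lemma 5, we pass to a subsequence and extend $S_{j-1}$ to a regular list $S_j$ that generates all the parts of $\phi_j$.

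Write $S_m=(p_1,\dots,p_s)$ and $s_j=|S_j|$. Then
$$\phi_j(x)=\Phi_j(p(x)),$$
where $\Phi_j$ is a polynomial over $\mathbb F_2$ in $z_1,\dots,z_{s_j}$ that does not depend on $N$. Give $z_i$ the type of $p_i$. Then $\Phi_j$ is a sum of distinct monomials, each a product of variables with pairwise disjoint types. The monomials whose types cover $[d]$ give the top part of $\phi_j$.

**Claim.** *For uniform $z\in\mathbb F_2^s$, conditioned on any values of $z_1,\dots,z_{s_{j-1}}$, we have $\Phi_j(z)=1$ with probability at least $2^{-d}$.*

**Proof.** The top part of $\phi_j$ is not in $\langle S_{j-1}\rangle$. So $\Phi_j$ has a monomial $\prod_{i\in M}z_i$ whose types partition $[d]$ and which uses none of $z_1,\dots,z_{s_{j-1}}$. Types are non-empty, so $|M|\le d$. Moreover, no other monomial of $\Phi_j$ contains all the variables indexed by $M$, because these already use up $[d]$.

Fix all the variables outside $M$ arbitrarily, and sum $\Phi_j$ in $\mathbb F_2$ over the $2^{|M|}$ values of $(z_i)_{i\in M}$. Our monomial contributes $1$. Every other monomial omits one of these variables, and so contributes $0$. Hence $\Phi_j=1$ for at least one of these $2^{|M|}\le2^d$ values. ∎

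Let $W(z)$ be the number of $j\le m$ with $\Phi_j(z)=1$. The variables $z_1,\dots,z_{s_{j-1}}$ determine $\Phi_1,\dots,\Phi_{j-1}$. Given these variables, the Claim shows that $2^{-\Phi_j(z)}$ has expectation at most $1-2^{-d}/2=1-c$, where we read $\Phi_j(z)$ as the integer $0$ or $1$. Conditioning successively gives
$$\mathbb E_{z\in\mathbb F_2^s}\,2^{-W(z)}\le(1-c)^m.\tag{3}$$

On the other hand, every $\phi_j$ is light on $X$, so $\mathbb E_{x\in X}W(p(x))\le cm$. By Jensen's inequality,
$$\mathbb E_{x\in V}\,2^{-W(p(x))}\ \ge\ \delta\,\mathbb E_{x\in X}\,2^{-W(p(x))}\ \ge\ \delta\,2^{-cm}.\tag{4}$$

By Lemma 4, the left side of (4) tends to the left side of (3). Therefore $\delta2^{-cm}\le(1-c)^m$, contradicting (2). This completes the induction and proves Proposition 2, and with it Theorem 1. ∎

## 4. Two remarks

**The forcing lemma.** Applied to forms of type $[d]$, Proposition 2 gives the main lemma of Gowers and Janzer [4, Lemma 2.1] with $Q=\mathcal B'$. In their notation, $f_1(d)=1$ and $f_3(d)=2^{-d-1}$.

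**The sharp threshold.** For $d\geq1$, Proposition 2 remains true if the constant $2^{-d-1}$ in the definition of "light" is replaced by any $c\in(0,2^{-d})$, with $k$ now depending also on $c$. To see this, choose $\lambda\in(0,1)$ so close to $1$ that
$$1-2^{-d}(1-\lambda)<\lambda^c,$$
and use $\lambda^W$ in place of $2^{-W}$. Then (3) and (4) give $\delta\lambda^{cm}\le(1-2^{-d}(1-\lambda))^m$, which is false for large $m$.

The proposition fails for $c=2^{-d}$. Take $X=V$ and $n_1=\dots=n_d=n$. The $n^d$ products of one coordinate from each $x_i$ are linearly independent, and each equals $1$ on exactly $2^{-d}|V|$ points. But $\langle p_1,\dots,p_s\rangle$ has dimension at most $sn^{d-1}$, so it can contain them all only if $s\ge n$.
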